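\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\Rg}[1]{R^{(#1)}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lc}{lc}

\title[Growth of universal lex approximations]{The Growth of Universal Lex Approximations\\ of Arbitrary Ideals and the\\ Size of Gr\"obner Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13P10, 13D40; Secondary 11J81}
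\keywords{Hilbert function, lex ideal, Gr\"obner basis, Hamilton numbers, transcendence}

\begin{document}

\begin{abstract}
For a homogeneous ideal $I$ of a polynomial ring, let $a_d(I)$ be the number of minimal
generators of degree $d$ of the lex ideal with the same Hilbert function, once enough
variables have been adjoined. Ananyan and Hochster found a recursion for these numbers, and
showed that two quadrics lead to the Hamilton numbers. We determine the growth for every $I$.
Either $a_d(I)$ vanishes beyond the degrees of the generators of $I$, or there is a
transcendental number $\theta>1$ such that
$a_d(I)=\lfloor 2\theta^{2^d}-\frac43\theta^{2^{d-1}}\rfloor$ for all large $d$. In the second
case the Hamilton numbers give the optimal lower bound in each degree beyond those of the generators.
Regular sequences give the optimal upper bound. We also show that Gr\"obner bases of ideals with a
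fixed number of cubic generators can have doubly exponentially many elements of degree at most $d$,
while for a fixed, sufficiently large number of quadrics the worst case is $\exp(\Theta(d^2))$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The proof of Stillman's conjecture \cite{AH1} has drawn attention to the features of an ideal
that can be controlled by the number and degrees of its generators, regardless of the number of
variables. In \cite{AH2}, Ananyan and Hochster ask this about the number of elements of a given
degree in a Gr\"obner basis, for an arbitrary monomial order. They bound that number by passing to
lex ideals.

Fix a field $K$, and put $\Rg N=K[x_1,\ldots,x_N]$. Let $I$ be a proper homogeneous ideal
of $\Rg h$. For $N\ge h$, let $\cL_{I,N}$ be the lex ideal with the Hilbert function of $I\Rg N$.
It is shown in \cite{AH2} that the number of minimal generators of $\cL_{I,N}$ of degree $d$
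is the same for all large $N$. Call this number $a_d=a_d(I)$, and put
$b_d=b_d(I)=a_1+\cdots+a_d$, with $b_0=0$. The main results of \cite{AH2} are a recursion for
$b_d$ and the formula
\begin{equation}\label{AHthm}
b_d(x_1^2,x_2^2)=H_{d-2}+1\qquad(d\ge2),
\end{equation}
where $H_0,H_1,H_2,\ldots=1,2,3,5,11,47,923,\ldots$ are the Hamilton numbers. It is also shown
there that this sequence is asymptotic to $2\cdot2^{\rho2^{d-3}}$, where $\rho=0.27566871\ldots$.
For other ideals the growth is not determined. The recursion has alternating signs, so it does
not directly give a lower bound.

We settle the general case. Suppose that $I$ is generated by forms of degrees
$d_1,\ldots,d_n\le D$. Theorem~\ref{upper} gives
\[
a_d(I)\le a_d(x_1^{d_1},\ldots,x_n^{d_n})\qquad\text{for all }d.
\]
Unless $a_d(I)=0$ for every $d>D$, Theorem~\ref{lower} gives
\[
a_d(I)\ge H_{d-D}-H_{d-D-1}\qquad\text{for all }d>D.
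\]
Each bound is attained by a single ideal in all the degrees stated. Whenever $b_d$ is unbounded,
Theorems~\ref{expansion} and~\ref{transc} give a \emph{transcendental} number $\theta>1$ such that
\[
a_d(I)=2\theta^{2^d}-\tfrac43\,\theta^{2^{d-1}}-\tfrac7{18}+o(1).
\]
The coefficients do not depend on $I$. Thus the single number $\theta$ determines $a_d(I)$
exactly for all large $d$. In particular, $2^\rho$ is transcendental.

We then ask whether Gr\"obner bases really grow this fast. For two quadrics they do not: a reduced
Gr\"obner basis has at most four elements (Proposition~\ref{two}). For $n$ quadrics the number of
elements of degree at most $d$ is at most $\exp(O(d^2))$, and this is the right order when $n\ge24$
(Theorems~\ref{quadup} and~\ref{quadlow}). For one quadric and two cubics, on the other hand, the
number can be doubly exponential in $d$. The same holds for all but finitely many degree sequences
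that have length at least two, entries at least two, and some entry at least three
(Theorem~\ref{cubic}). We do not determine the best rate in the upper exponent.

The ideals for which $b_d$ is bounded are those that become \emph{critical} in the sense of Murai and
Hibi, who classified them \cite{MH1,MH2}. That $a_{D+1}=0$ forces all later $a_d$ to vanish follows
from Gotzmann's persistence theorem \cite{Got}. Our lower bound measures what happens
when $a_{D+1}\ne0$. Chardin and Moreno-Soc\'ias \cite{CM} compute a different invariant, the
regularity of the lex ideal of a complete intersection in a given number of variables. For the Hamilton numbers
themselves, the generating function in \S\ref{numer} and an asymptotic development of the successive
differences go back to Sylvester and Hammond \cite{SH}. Growth constants of first order
polynomial recursions are studied in \cite{AS,WZ}, and Dubickas \cite{Dub} proved transcendence results for
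them by Diophantine approximation. We follow that strategy for a recursion of unbounded order.
Caviglia and De Stefani \cite{CD} give doubly exponential upper bounds for initial ideals of unmixed
radical ideals. The examples of Mayr and Meyer \cite{MM} are doubly exponential in the number of
variables, and the number of generators grows along the family. In our examples the number and
degrees of the generators are fixed.

\begin{notation}
We write $u=1-t$. For a homogeneous ideal $I\subseteq\Rg N$, its \emph{numerator} is the polynomial
$P_I=u^N\sum_d(\dim_K I_d)t^d$. It does not change when variables are adjoined or the field is
enlarged. For a monomial $w\ne1$, we write $m(w)$ for the largest $i$ such that $x_i$ divides $w$.
Constants implied by $O$ may depend on the ideal in \S\ref{const}, and on the degree sequence
in \S\S\ref{quad}--\ref{large}.
\end{notation}

\section{Universal lex ideals and numerators}\label{numer}

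\begin{discussion}
We use the following known facts.
\begin{enumerate}[(a)]
\item (Macaulay; see \cite{HH}.) Passing to the lex ideal with the same Hilbert function preserves
inclusions. It does not decrease the number of minimal generators in any degree.
\item (\cite{EK}.) If $J$ is a proper lex ideal, then $P_J=\sum_wt^{\deg w}u^{m(w)-1}$, where $w$ runs
through the minimal monomial generators of $J$.
\item (\cite[Theorem 2.4 and Discussion 3.6]{AH2}.) Fix $d$ and let $N\gg0$. List the minimal generators
of $\cL_{I,N}$ of degree at most $d$ by increasing degree, and in decreasing lex order within each degree.
Then the $k$th generator $w$ has $m(w)=k$.
\end{enumerate}
By (b) and (c), we have an identity of formal power series
\begin{equation}\label{series}
P_I=\sum_{d\ge1}t^d\sum_{b_{d-1}\le k<b_d}u^k.
\end{equation}
The $d$th summand is $t^{d-1}(u^{b_{d-1}}-u^{b_d})$, so this can be rewritten as
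\begin{equation}\label{series2}
\frac{1-P_I}{u}=\sum_{d\ge1}t^{d-1}u^{b_d}.
\end{equation}
In either identity, the coefficient of $t^d$ determines $b_d$ from $b_1,\ldots,b_{d-1}$. This is
the recursion of \cite{AH2}. In particular, $P_I$ determines all the $b_d$.
\end{discussion}

The next proof replaces each slice of an ideal by a lex ideal. This is the familiar device of
compression (cf.~\cite{MP}).

\begin{proposition}\label{special}
Let $J$ be a proper homogeneous ideal, and let $I$ be its image modulo some linear forms.
Then $a_d(I)\le a_d(J)$ for all $d$.
\end{proposition}

\begin{proof}
We may assume that $J\subseteq\Rg h[y]$ and that $I$ is obtained by setting $y=0$. Put
\[
A_s=\{f\in\Rg h: fy^s\in J+(y^{s+1})\}.
\]
Then $I=A_0\subseteq A_1\subseteq\cdots$, and $\dim J_d=\sum_s\dim(A_s)_{d-s}$. Let $L_s$ be the lex
ideal with the Hilbert function of $A_s\Rg N$. The $L_s$ increase with $s$, so $J'=\bigoplus_sL_sy^s$ is
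an ideal of $\Rg N[y]$. It has the same Hilbert function as the extension of $J$. Every minimal
generator of $L_0=\cL_{I,N}$ is a minimal generator of $J'$. Now apply Macaulay's theorem to $J'$, with
$N\gg0$.
\end{proof}

We next replace the alternating recursion by one without cancellation. It uses the identity
\begin{equation}\label{split}
u^k=u^l+t(u^k+u^{k+1}+\cdots+u^{l-1})\qquad(k\le l),
\end{equation}
which is the numerical form of the splitting of cones used by Dub\'e \cite{Dube}.

\begin{notation}\label{lists}
Fix a lex ideal $J$, in any number of variables, with $P_J=P_I$. Let $\Gamma_d$ be the multiset of
numbers $m(w)-1$, where $w$ runs through the minimal generators of $J$ of degree $d$. Define multisets
$E_d$ and $\Lambda_d$ as follows. Put $E_1=\emptyset$ and $\Lambda_d=E_d\uplus\Gamma_d$. If
$\Lambda_d=\{k_1\le\cdots\le k_a\}$, put
\[
E_{d+1}=\biguplus_{i=1}^a\{k: k_i\le k\le b_{d-1}+i-2\}.
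\]
\end{notation}

\begin{lemma}\label{park}
For every $d\ge1$, we have $|\Lambda_d|=a_d$, and $k_i\le b_{d-1}+i-1$ for all $i$. Hence the elements of
$\Lambda_d$ are at most $b_d-1$, and those of $E_{d+1}$ are at most $b_d-2$.
\end{lemma}

\begin{proof}
We prove this by induction on $d$, together with the identity
\[
(*_d)\qquad P_I=\sum_{e<d}t^e\sum_{b_{e-1}\le k<b_e}u^k+t^d\sum_{k\in E_d}u^k
+\sum_{e\ge d}t^e\sum_{k\in\Gamma_e}u^k.
\]
The identity $(*_1)$ is the formula of \cite{EK}. Assume $(*_d)$, and assume the lemma in degrees
less than $d$. Comparing $(*_d)$ with \eqref{series} gives $|\Lambda_d|=a_d$.

The inequality for $k_i$ is clear unless $k_i>b_{d-1}$. In that case $k_i\notin E_d$, so $k_i=m(w)-1$
for a generator $w$ of degree $d$. Let $b_{d-1}<j\le k_i$. In $w$, replace every variable of index greater than
$j$ by $x_j$. This gives $w'\in J$ with $m(w')=j$. By induction, the generators of degree less than $d$
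involve only $x_1,\ldots,x_{b_{d-1}}$. If one of them divided $w'$, it would divide $w$. So $w'$ is a
minimal generator. Thus $\Lambda_d$ contains $b_{d-1},\ldots,k_i-1$, and $i-1\ge k_i-b_{d-1}$.

Finally, apply \eqref{split} with $k=k_i$ and $l=b_{d-1}+i-1$ for each $i$. This turns $(*_d)$ into
$(*_{d+1})$.
\end{proof}

\begin{discussion}\label{Phi}
Let $\Delta_d=(\delta_1\ge\cdots\ge\delta_{a_d})$ be the list of the numbers $\delta_i=b_{d-1}-k_i$.
For a list $\delta=(\delta_1\ge\cdots\ge\delta_a)$ with all $\delta_i+i-1\ge0$, let $\Phi(\delta)$ be the
multiset union, in nonincreasing order, of the runs
\[
a+\delta_i,\ a+\delta_i-1,\ \ldots,\ a-i+2\qquad(1\le i\le a).
\]
The $i$th run has length $\delta_i+i-1$. By construction, $\Delta_{d+1}$ contains $\Phi(\Delta_d)$, and the
two are equal if $J$ has no minimal generator of degree $d+1$.

Write $\delta\succeq\delta'$ if the entries of $\delta'$ can be matched injectively with entries of
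$\delta$ that are at least as large. Equivalently, the lengths satisfy $a\ge a'$, and $\delta_i\ge\delta'_i$ for $i\le a'$.
In that case the $i$th run for $\delta$ is at least as long as the $i$th run for $\delta'$, and starts at least as high.
Therefore
\begin{equation}\label{mono}
\Delta_d\succeq\delta'\quad\Longrightarrow\quad\Delta_{d+1}\succeq\Phi(\delta').
\end{equation}

For $I=(x_1^2,x_2^2)$, take $J=(x_1^2,x_1x_2,x_2^3)\subseteq\Rg2$. Then $\Delta_3=(1)$, and the
following lists are $(2)$, $(3,2)$, $(5,4,4,3,3,2)$, and so on. By \eqref{AHthm}, the length of $\Phi^j(1)$ is
\[
\eta_j:=H_{j+1}-H_j.
\]
These lists have positive entries, so none of the runs is empty. Hence the sequence
$\eta_0,\eta_1,\ldots=1,1,2,6,36,876,\ldots$ is nondecreasing.
\end{discussion}

\begin{corollary}\label{sandwich}
For every $I$ and all $d\gg0$,
\[
\binom{a_d}2+2a_d\le a_{d+1}\le\binom{a_d}2+a_db_{d-1}.
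\]
\end{corollary}

\begin{proof}
Take $J=\cL_{I,h}$, and let $d$ exceed the degrees of its generators. Then $\Lambda_d=E_d$, so
$2\le\delta_i\le b_{d-1}$. Moreover, $a_{d+1}=\sum_i(\delta_i+i-1)$.
\end{proof}

\section{The case of arbitrary ideals}\label{arb}

\begin{theorem}\label{upper}
If $I$ is generated by forms $f_1,\ldots,f_n$ of positive degrees $d_1,\ldots,d_n$, then
$a_d(I)\le a_d(x_1^{d_1},\ldots,x_n^{d_n})$ for all $d$. Equality holds if the $f_i$ form a regular sequence.
\end{theorem}

\begin{proof}
Every regular sequence with these degrees generates an ideal with numerator $1-\prod_i(1-t^{d_i})$.
If $y_1,\ldots,y_n$ are new variables, the forms $f_i+y_i^{d_i}$ are such a sequence. Set the $y_i$ equal to $0$, and
apply Proposition~\ref{special}.
\end{proof}

We reduce the lower bound to the case of two variables.

\begin{lemma}\label{core}
Suppose that $I$ has height at least two, contains no nonzero linear form, and is generated in degree
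at most $D$. Then $a_{D+1+j}(I)\ge\eta_j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $K$ is infinite. Killing $h-2$ general linear forms preserves the hypotheses. By
Proposition~\ref{special}, we may therefore assume that $h=2$. Let $J=\cL_{I,2}$, with minimal generators
$w_1,w_2,\ldots$ listed by increasing degree, and with $w_1$ a power of $x_1$. Then $m(w_1)=1$, and
$m(w_i)=2$ for $i\ge2$.

We claim that $w_3$ exists and has degree $e\le D+1$. If $I$ has at least three minimal generators, this
follows from Macaulay's theorem. Otherwise $I$ is generated by a regular sequence of degrees
$2\le p\le q\le D$, and $P_I\equiv t^p+t^q$ modulo $t^{q+2}$. If $J$ had only two generators of degree
at most $q+1$, their degrees would be $p$ and $q$. We would then have $P_J\equiv t^p+t^qu$, a contradiction.

The generators $w_1$ and $w_2$ contribute the entries $0$ and $1$ to the lists of Notation~\ref{lists}.
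For these entries $k_i=b_{d-1}+i-1$, so they contribute nothing to any $E_d$. The generator $w_3$
contributes an entry $k_i=1$ of $\Lambda_e$ with $b_{e-1}+i=3$. Hence $a_e\ge1=\eta_0$ and $1\in E_{e+1}$.
Since $b_e\ge3$, we get $\Delta_{e+1}\succeq(2)=\Phi(1)$. By \eqref{mono}, $a_{e+j}\ge\eta_j$ for all $j\ge0$.
The lemma follows, because $e\le D+1$ and the $\eta_j$ are nondecreasing.
\end{proof}

\begin{theorem}\label{lower}
Let $I$ be a proper homogeneous ideal generated in degree at most $D$, where $D\ge1$. Then either $a_d(I)=0$
for all $d>D$, or
\[
a_d(I)\ge H_{d-D}-H_{d-D-1}\quad\text{and}\quad b_d(I)\ge H_{d-D}+1\qquad\text{for all }d>D.
\]
For each $D\ge2$, the ideal $x_1^{D-2}(x_1^2,x_2^2)$ gives equality throughout.
\end{theorem}

\begin{proof}
We prove the assertion about $a_d$ by induction on $h+D$. If $I$ is zero or principal, the first
alternative holds by \eqref{series}. Assume that it is neither.

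If $I$ contains a nonzero linear form, we may write $I=(x_h)+I'\Rg h$ with $I'\subseteq\Rg{h-1}$
generated in degree at most $D$. Then $1-P_I=u(1-P_{I'})$. By \eqref{series2}, $b_d(I)=b_d(I')+1$ for
$d\ge1$. So $a_d(I)=a_d(I')$ for $d\ge2$, and induction applies.

If $I$ has height one, write $I=gI'$ with $e=\deg g\ge1$. Then $I'$ is proper and generated in degree at most
$D-e$, and $P_I=t^eP_{I'}$. By \eqref{series}, $a_{d+e}(I)=a_d(I')$, and induction applies again.

The remaining case is Lemma~\ref{core}.

In the second alternative $I$ is not principal, so $b_D\ge2$. Summing the bounds on the $a_d$ gives the
bound on $b_d$. The last assertion follows from \eqref{AHthm} and the shift of degrees just used.
\end{proof}

\section{Hamilton's recursion and the growth constant}\label{const}

Throughout this section we assume that $b_d=b_d(I)$ is unbounded. The left side of \eqref{series2} is a polynomial, since
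$P_I(1)=1$. Taking the coefficient of $t^{d+1}$ gives
\begin{equation}\label{rec}
b_{d+1}=1+\sum_{j=0}^{d-1}(-1)^j\binom{b_{d-j}}{j+2}\qquad(d\gg0).
\end{equation}
This is the recursion that \cite[\S4]{AH2} uses for the Hamilton numbers. Corollary~\ref{sandwich} supplies
the initial estimate that we need in order to solve it.

\begin{theorem}\label{expansion}
There is a real number $\theta=\theta(I)>1$ such that
\begin{equation}\label{asym}
a_d=2\theta^{2^d}-\frac43\,\theta^{2^{d-1}}-\frac7{18}+O\bigl(\theta^{-2^{d-3}}\bigr).
\end{equation}
Hence $b_d\sim2\theta^{2^d}$, and $a_d=\lfloor2\theta^{2^d}-\frac43\theta^{2^{d-1}}\rfloor$ for all $d\gg0$.
\end{theorem}

\begin{proof}
By Corollary~\ref{sandwich}, for large $d$ we have $a_d\ge1$ and $a_{d+1}\ge(a_d^2+3a_d)/2\ge2a_d$. Thus
$b_{d-1}=O(a_{d-1})=O(a_d^{1/2})$. The same corollary now gives
\[
a_{d+1}/2=(a_d/2)^2(1+\gamma_d),\qquad0<\gamma_d=O(a_d^{-1/2}).
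\]
So $2^{-d}\log(a_d/2)$ is eventually positive and increasing. Its increments are
$2^{-d-1}\log(1+\gamma_d)$. It therefore has a limit $\log\theta>0$, from which it differs by
$O(2^{-d}a_d^{-1/2})$. Put $X_d=\theta^{2^d}$. We obtain $a_d=2X_d+O(X_d^{1/2})$, and so
\[
b_d=2X_d+\epsilon_d,\qquad\epsilon_d=O(X_d^{1/2}).
\]

Write $x=X_d$, and choose $C$ with $b_j\le CX_j$ for all $j$. For $j\ge3$, the $j$th summand of \eqref{rec}
has absolute value at most
\[
C^{j+2}x^{(j+2)/2^j}/(j+2)!\le C^{j+2}x^{5/8}/(j+2)!.
\]
These summands therefore contribute $O(x^{5/8})$ in total. The first three binomial coefficients are
\begin{align*}
\tbinom{b_d}2&=2x^2+2x\epsilon_d+\tfrac12\epsilon_d^2-x+O(x^{1/2}),\\
\tbinom{b_{d-1}}3&=\tfrac43x^{3/2}+2x\epsilon_{d-1}+x^{1/2}\epsilon_{d-1}^2-2x+O(x^{3/4}),\\
\tbinom{b_{d-2}}4&=\tfrac23x+O(x^{7/8}).
\end{align*}
Substitute these and $b_{d+1}=2x^2+\epsilon_{d+1}$ in \eqref{rec}, and divide by $2x$. This gives
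\begin{equation}\label{eps}
\epsilon_d-\epsilon_{d-1}=\frac23x^{1/2}-\frac56+\frac{\epsilon_{d+1}}{2x}-\frac{\epsilon_d^2}{4x}
+\frac{\epsilon_{d-1}^2}{2x^{1/2}}+O(x^{-1/8}).
\end{equation}
The three fractions on the right that involve an $\epsilon$ are bounded. Hence
$\epsilon_d=\frac23X_d^{1/2}+O(X_d^{1/4})$. Using this estimate at $d+1$, $d$ and $d-1$, we find that those
fractions are $\frac13$, $\frac19$ and $\frac29$, up to $O(x^{-1/8})$. Since
$-\frac56+\frac13-\frac19+\frac29=-\frac7{18}$, we conclude that
\[
\epsilon_d-\epsilon_{d-1}=\tfrac23x^{1/2}-\tfrac7{18}+O(x^{-1/8}).
\]
Finally, $a_d=2x-2x^{1/2}+\epsilon_d-\epsilon_{d-1}$, which yields \eqref{asym}.
\end{proof}

For two quadrics, $\theta=2^{\rho/8}$. The values of $2\theta^{2^d}-\frac43\theta^{2^{d-1}}$ for
$d=4,\ldots,8$ are about $1.32$, $2.34$, $6.36$, $36.39$ and $876.41$. The corresponding values of $a_d$ are
$1$, $2$, $6$, $36$ and $876$.

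We need the following special case of a theorem of Kulkarni, Mavraki and Nguyen, which extends work of
Corvaja and Zannier \cite{CZ}.

\begin{theorem}[{\cite[Theorem 1.4(i),(ii)]{KMN}}]\label{KMN}
Let $\alpha_1,\ldots,\alpha_k$ be algebraic numbers with $|\alpha_i|\ge1$, such that $\alpha_i/\alpha_j$ is not
a root of unity for $i\ne j$. Let $q_1,\ldots,q_k$ be nonzero rational numbers, and let $0<\kappa<1$. Suppose
that $\sum_iq_i\alpha_i^n$ is at distance less than $\kappa^n$ from an integer for infinitely many positive
integers $n$. Then every $\alpha_i$ is an algebraic integer. Moreover, for all but finitely many of these $n$, the sum of
the elements of the set of all Galois conjugates of $q_1\alpha_1^n,\ldots,q_k\alpha_k^n$ is an integer.
\end{theorem}

\begin{theorem}\label{transc}
The number $\theta(I)$ is transcendental. In particular, so is $2^\rho$.
\end{theorem}

\begin{proof}
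Suppose that $\theta$ is algebraic. By \eqref{asym}, the hypotheses of Theorem~\ref{KMN} hold with
\[
(\alpha_i)=(\theta^2,\theta,1),\qquad(q_i)=(2,-\tfrac43,-\tfrac7{18}),\qquad\kappa=\theta^{-1/5},
\]
and $n=2^{d-1}$ for $d\gg0$. So $\theta$ is an algebraic integer. Every conjugate of $2\theta^{2n}$ or of
$-\frac43\theta^n$ is then one third of an algebraic integer, and so differs from $-\frac7{18}$. The sum in
Theorem~\ref{KMN} therefore has the form $-\frac7{18}+\frac13\xi$, with $\xi$ an algebraic integer. If this sum is an
integer, then $\frac76$ is an algebraic integer, which is false.
\end{proof}

\section{Gr\"obner bases: the case of quadratic forms}\label{quad}

\begin{notation}
Given a monomial order, let $g_d(I)$ be the number of minimal generators of $\ini(I)$ of degree at most $d$.
This is the number of elements of degree at most $d$ in the reduced Gr\"obner basis. Let
$G_d(d_1,\ldots,d_n)$ be the maximum of $g_d(I)$ over all $N$, all monomial orders, and all ideals of $\Rg N$
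generated by $n$ forms of degrees $d_1,\ldots,d_n$. We allow some of the forms to be zero. In a degree
sequence, $2^{[s]}$ stands for $s$ entries equal to $2$.
\end{notation}

Macaulay's theorem gives $g_d(I)\le b_d(I)$. By Theorems~\ref{upper} and~\ref{expansion},
\begin{equation}\label{Gup}
G_d(d_1,\ldots,d_n)\le b_d(x_1^{d_1},\ldots,x_n^{d_n})\le\exp(O(2^d)).
\end{equation}

\begin{remark}
The maximum $G_d$ is always attained by a regular sequence. To see this, replace $f_i$ by $f_i+y_i^{d_i}$. Order
the monomials of each degree so that those of smaller degree in the $y_i$ are larger, and so that the given order on
the monomials of $\Rg N$ of that degree is retained. The new initial ideal meets $\Rg N$ in $\ini(I)$. So it has the minimal generators
of $\ini(I)$ among its own.
\end{remark}

For quadrics, \eqref{Gup} is far from the truth.

\begin{proposition}\label{two}
$G_d(2,2)\le4$ for all $d$.
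\end{proposition}

\begin{proof}
We may assume that $I$ is generated by a regular sequence, so that $P_I=2t^2-t^4$. Let $J=\ini(I)$. If its two
quadratic generators are coprime, they generate $J$. Otherwise they are $xy$ and $xz$, for variables with
$y\ne z$, and they generate an ideal with numerator $2t^2-t^3$. Then $J$ has exactly one cubic generator.

If $x$ divides this cubic, the three monomials generate $x(y,z,q)$, with $q\notin(y,z)$. Its numerator
is $2t^2-2t^4+t^5$, so $J$ has exactly one quartic generator. The resultant of the two quadrics with
respect to $x$ is a nonzero element of $I$ that has degree at most $4$ and does not involve $x$. So $x$ does not divide
the quartic generator.

In both cases we have found $J'=x\mathfrak b\subseteq J$, and a generator $w$ of $J$ of degree $e\in\{3,4\}$ that is prime to $x$.
Moreover, $P_I=P_{J'}+t^e-t^{e+1}$. Now $P_{J'+(w)}=P_{J'}+t^e(1-P_{J':w})$, and $J':w=x(\mathfrak b:w)$. If
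$w\notin\mathfrak b$, this colon ideal contains no variable. Then $J'+(w)$ is larger than $J$ in degree $e+1$, which is
impossible. So $J':w=(x)$ and $P_{J'+(w)}=P_I$. Hence $J=J'+(w)$.
\end{proof}

\begin{theorem}\label{quadup}
For each $n$, we have $\log G_d(2^{[n]})\le d^2\log(n+1)+O(d)$.
\end{theorem}

\begin{proof}
Let $I=(f_1,\ldots,f_n)$ be generated by quadrics. Let $X_d$ be the set of variables that occur in the
minimal generators of $\ini(I)$ of degree at most $d$. Then $|X_2|\le2n$. Fix $d\ge2$, put $X=X_d$, and let $Z$ be the set of
the other variables. Write
\[
f_i=f_i'+\sum_{x\in X}x\,l_{ix}+q_i,
\]
where $f_i'\in K[X]$, the $l_{ix}\in K[Z]$ are linear, and the $q_i\in K[Z]$ are quadratic. Let $B_0$ be the
$K$-algebra generated by the $l_{ix}$ and the $q_i$, and put $B=B_0[X]$.

We claim that the elements of degree $j\le d+1$ of the reduced Gr\"obner basis lie in $B$. This is clear for
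$j=2$. For $j>2$, they are $K$-linear combinations of remainders of S-polynomials, formed and reduced using
the monic basis elements $g$ of smaller degree. By induction these $g$ lie in $B$, and $\ini(g)\in K[X]$. So the
S-polynomials lie in $B$. An element of $B$ has the form $\sum_\mu\mu c_\mu$, where $\mu$ runs through the monomials in
$X$ and $c_\mu\in B_0$. If its largest reducible term occurs in $\mu c_\mu$, then some $\ini(g)$ divides $\mu$.
Subtracting $c_\mu(\mu/\ini(g))g$ keeps us in $B$ and lowers the largest reducible term. This proves the claim.

Let $V$ be the span of $X$ and the $l_{ix}$. Let $Y$ be the set of leading variables of the nonzero elements of $V$. Then
$X\subseteq Y$ and $|Y|=\dim V\le(n+1)|X|$. Choose a basis of $V$ with distinct leading variables. The
monomials in this basis have distinct leading monomials, so every nonzero element of $K[V]$ has its leading monomial
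in $K[Y]$.

Call the largest factor of a monomial that involves no variable of $Y$ its \emph{outer part}. Multiplication by a nonzero
element of $K[V]$ does not change the outer part of a leading monomial. Hence polynomials whose leading monomials have
distinct outer parts are linearly independent over $K[V]$. But the elements of $B$ of degree at most $d+1$ lie in a
$K[V]$-module generated by at most $\binom{n+d}n$ monomials in the $q_i$. So their leading monomials have at most
$\binom{n+d}n$ outer parts, and
\[
|X_{d+1}|\le(n+1)|X_d|+(d+1)\binom{n+d}n.
\]
It follows that $|X_d|=O((n+1)^d)$. Since $g_d(I)\le(|X_d|+1)^d$, the theorem follows.
\end{proof}

\section{Ideals with large Gr\"obner bases}\label{large}

We use leading coefficient ideals, in the manner of Green's partial elimination ideals \cite{Gr}. The idea of
isolating many coefficients of a single form by multiplying into a socle also appears in McCullough's ideals of large projective
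dimension \cite{Mc}. We arrange matters so that this step can be repeated.

\begin{discussion}
Let $T$ be a polynomial ring over $K$, and let $X$ be a further set of variables. Given monomial orders on $K[X]$ and
$T$, order the monomials of $T[X]$ by comparing their $X$-parts first. For a homogeneous ideal $I\subseteq T[X]$ and a
monomial $\mu\in K[X]$, put
\[
\lc_\mu(I)=\{c\in T: c\mu+(\text{terms with smaller $X$-part})\in I\}.
\]
This is a homogeneous ideal of $T$. A monomial $\nu\in T$ lies in $\ini(\lc_\mu(I))$ if and only if
$\mu\nu\in\ini(I)$. So every minimal generator of $\ini(\lc_\mu(I))$ is the $T$-part of a minimal generator of $\ini(I)$ whose
$X$-part divides $\mu$. Therefore
\begin{equation}\label{lc}
g_{d+\deg\mu}(I)\ge g_d(\lc_\mu(I)).
\end{equation}
\end{discussion}

\begin{notation}
For $k,M\ge1$, let $X=\{x_{ia}:0\le i\le k,\ 0\le a\le M\}$, and put $x_{i,M+1}=0$. Let $\Sigma(k,M)$ be the
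matrix with two rows whose $(k+1)(M+1)$ columns are the vectors $(x_{ia},x_{i,a+1})^{\mathsf T}$. Let $\fs(k,M)$ be the ideal of its
$2\times2$ minors. For any matrix $C$, we write $\cI_k(C)$ for the ideal of its $k\times k$ minors.
\end{notation}

\begin{lemma}\label{extract}
Consider finitely many forms
\[
F_b=F_b'+\sum_{i=1}^k\sum_{a=1}^Mx_{ia}c_{iab},\qquad F'_b,\,c_{iab}\in T.
\]
Let $I\subseteq T[X]$ be generated by $\fs=\fs(k,M)$ and the $F_b$. Let $W\subseteq T^k$ be the sum of the
submodules $F_b'T^k$ and $T\bc_{ab}$, where $\bc_{ab}=(c_{1ab},\ldots,c_{kab})$. Then there are a monomial order on
$K[X]$ and a quadratic monomial $\mu$ such that
\[
\lc_\mu(I)=\{c\in T:(0,\ldots,0,c)\in W\}.
\]
\end{lemma}

\begin{proof}
Give $x_{0a}$ tridegree $(1,0,a)$, give $x_{ia}$ tridegree $(0,1,a)$ for $i\ge1$, and give $T$ tridegree zero.
Call the last coordinate the weight. Order the monomials in $X$ by degree, then by weight, and then by any monomial order.
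For $1\le i\le k$, let $\mu_i$ be the smallest of the monomials $x_{0p}x_{i,M-p}$. By symmetry, we may choose the order
so that $\mu:=\mu_k$ is the smallest of the $\mu_i$. Then $\mu$ is the smallest monomial of tridegree $(1,1,M)$.

Modulo $\fs$ we have $x_{0p}x_{iq}\equiv x_{0,p-1}x_{i,q+1}$ for $p\ge1$. So $x_{0p}x_{iq}$ is congruent to $\mu_i$
if $p+q=M$, and to $0$ if $p+q>M$. Thus
\[
x_{0,M-a}F_b\equiv\sum_i\mu_ic_{iab}+(\text{lower terms}),
\]
where the lower terms have degree one in $X$, or degree two and weight less than $M$. Also $x_{iM}x_{i'a}\in\fs$ for all
$a\ge1$. Hence $x_{00}x_{iM}F_b\equiv\mu_iF'_b$. It follows that, for each $(v_1,\ldots,v_k)\in W$, the ideal $I$
contains an element $\sum_i\mu_iv_i+(\text{lower terms})$. This proves the inclusion $\supseteq$.

For the converse, let $\tilde I$ be generated by $\fs$, the $F'_b$, and the elements $\sum_{i=1}^kx_{ia}c_{iab}$ for all $a$ and $b$.
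This ideal is trigraded and contains $I$. Let $c\in\lc_\mu(I)$. Taking the component of tridegree $(1,1,M)$ of an element that
witnesses this, we find that $c\mu\in\tilde I$.

On the component of $T[X]$ of that tridegree, let $\pi$ be the
$T$-linear map to $T^k$ that sends each $x_{0p}x_{i,M-p}$ to the $i$th basis vector. The minors of that tridegree are
the binomials $x_{0p}x_{i,q+1}-x_{0,p+1}x_{iq}$ with $p+q+1=M$, and $\pi$ kills them. The multiples of the other generators of
$\tilde I$ are mapped into $W$. Hence $(0,\ldots,0,c)=\pi(c\mu)\in W$.
\end{proof}

\begin{corollary}\label{step}
In Lemma~\ref{extract}, let $k\ge2$ and $T=T_0[w_1,\ldots,w_l]$, where $T_0$ is a polynomial ring. Assume the following.
\begin{enumerate}[(a)]
\item There are $l$ nonzero forms among the $F'_b$, and the $j$th is a positive power of $w_j$ plus an element of $T_0$.
\item The nonzero vectors $\bc_{ab}$ lie in $T_0^k$. They consist of the columns of a matrix $C$, together with vectors
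$(0,\ldots,0,q)$ for $q$ in a set $\cQ$.
\item The matrix $C$ has at least $k$ columns, and the entries of its first $k-1$ rows are distinct variables.
\end{enumerate}
Then $\lc_\mu(I)$ is generated by $\cI_k(C)$, $\cQ$ and the $F'_b$.
\end{corollary}

\begin{proof}
The quotient $\overline T$ of $T$ by the $F'_b$ is free over $T_0$. Let $C'$ consist of the first $k-1$ rows of $C$,
and let $\gamma$ be the last row. By the lemma, $\lc_\mu(I)$ contains the $F'_b$, and its image in $\overline T$ is
$(\cQ)+\gamma(\ker(C'\otimes\overline T))$. The matrix $C'$ is generic, so its Buchsbaum--Rim complex is exact
\cite[Theorem A2.10]{Eis}. By flatness, the kernel is generated by the vectors given by Cramer's rule, one for each set
of $k$ columns. The row $\gamma$ maps these vectors to the $k\times k$ minors of $C$.
\end{proof}

In the next two proofs, a superscript $(j)$ indicates that a separate set of variables is used for each $j$.

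\begin{theorem}\label{quadlow}
If $n\ge24$, then $\log_2G_d(2^{[n]})\ge d^2/18-O(d\log d)$. Hence $\log G_d(2^{[n]})$ has exact order $d^2$.
\end{theorem}

\begin{proof}
Let $r$ be large. Put $(k_j,M_j)=(2,2^{j-1})$ for $1\le j<r$, and $(k_r,M_r)=(r,2^{\lfloor r/2\rfloor})$. For $j<r$,
let $C_j=\Sigma^{(j+1)}(k_{j+1},M_{j+1})$. This matrix has at most $9M_j$ columns. Let $C_r$ be an $r\times9M_r$ matrix of new
variables.

For $1\le b\le9$, put $Q_{r+1,b}=w_b^2$. For $j=r,\ldots,1$, put
\[
Q_{j,b}=Q_{j+1,b}+\sum_{i=1}^{k_j}\sum_{a=1}^{M_j}x^{(j)}_{ia}c^{(j)}_{iab}.
\]
Here the $9M_j$ vectors $\bc^{(j)}_{ab}$ are chosen to be the columns of $C_j$, followed by zero vectors. Let
\[
J_j=\fs^{(j)}(k_j,M_j)+(Q_{j,1},\ldots,Q_{j,9})\quad(j\le r),\qquad J_{r+1}=\cI_r(C_r)+(w_1^2,\ldots,w_9^2).
\]
By Corollary~\ref{step}, $J_{j+1}$ is a leading coefficient ideal of $J_j$ at a quadratic monomial. The ideal $J_1$ is
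generated by $\binom62+9=24$ quadrics. The ideal $J_{r+1}$ has $\binom{9M_r}r$ minimal generators of degree $r$. By \eqref{lc},
\[
G_{3r}(2^{[24]})\ge g_r(J_{r+1})\ge\binom{9M_r}r\ge2^{r^2/2-O(r\log r)}.
\]
The result follows, because $G_d(2^{[n]})$ is nondecreasing in $d$ and in $n$.
\end{proof}

In this construction the number of quadrics $Q_{j,b}$ stays fixed, so the matrices grow by a bounded factor at each step.
A cubic can supply new quadrics at every step, and this makes the growth doubly exponential.

\begin{theorem}\label{cubic}
Let $n\ge2$ and $2\le d_1\le\cdots\le d_n$, with $d_n\ge3$. Exclude the sequence $(3,3)$, and the sequences
$(2^{[s]},3)$ with $s<355$. Let $\varphi=(1+\sqrt5)/2$. Then there are constants $c,c'>0$ such that
\[
\exp\bigl(c\,\varphi^{d/2}\bigr)\le G_d(d_1,\ldots,d_n)\le\exp\bigl(c'\,2^d\bigr)\qquad\text{for all }d\gg0.
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{Gup}. For the lower bound, we first treat $(2^{[355]},3)$. Let $\phi_0=0$, $\phi_1=1,\ldots$ be the
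Fibonacci numbers, and put $M_j=2^{\phi_j+2}$. Then
\[
M_jM_{j-1}=4M_{j+1}\ge3(M_{j+1}+1).
\]
Fix $r\ge2$. Put $Q_{r,b}=0$ for $1\le b\le M_{r-1}$, and put $F_r=w^3$. For $j=r-1,\ldots,1$, define
\[
Q_{j,b}=\sum_{i=1}^2\sum_{a=1}^{M_j}x^{(j)}_{ia}c^{(j)}_{iab}\quad(1\le b\le M_{j-1}),\qquad
F_j=F_{j+1}+\sum_{a=1}^{M_j}x^{(j)}_{2a}Q_{j+1,a}.
\]
Here the $M_jM_{j-1}$ vectors $\bc^{(j)}_{ab}$ are chosen to be the columns of $\Sigma^{(j+1)}(2,M_{j+1})$, followed by
zero vectors. Let
\[
J_j=\fs^{(j)}(2,M_j)+(Q_{j,1},\ldots,Q_{j,M_{j-1}},F_j).
\]
Apply Corollary~\ref{step} to $J_j$, with $C=\Sigma^{(j+1)}(2,M_{j+1})$ and with $\cQ$ the set of the $Q_{j+1,a}$. The only nonzero
form $F'_b$ is $F_{j+1}$. We find that $J_{j+1}$ is a leading coefficient ideal of $J_j$ at a quadratic monomial.

Since $M_0=4$ and $M_1=8$, the ideal $J_1$ is generated by $\binom{27}2+4=355$ quadrics and one cubic. The ideal $J_r$
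contains the $M_r$ monomials $x^{(r)}_{0M_r}x^{(r)}_{0a}$ with $1\le a\le M_r$. By \eqref{lc},
\[
G_{2r}(2^{[355]},3)\ge g_2(J_r)\ge2^{\phi_r+2}.
\]
This is the required bound for that sequence.

We pass to the other sequences by adjoining one new variable $y$ at a time. Each use of \eqref{lc} shifts $d$ by a constant, which only
changes $c$. If a generator $f_i$ of an ideal is replaced by $yf_i$, then $\lc_y$ of the new ideal is the original ideal.
So we may raise any degree. We may also append generators, by taking them to be zero.

Next, for forms $f_i\in T[y]$, the ideal $\lc_{y^{e-1}}(y^e,f_1,\ldots,f_n)$ is generated by the coefficients of $1,y,\ldots,y^{e-1}$ in
the $f_i$. One inclusion follows by multiplying $f_i$ by powers of $y$, and the other is clear. In particular, for
forms $q,q',F,F'$ in $T$ of suitable degrees and an ideal $\mathfrak b$ of $T$,
\begin{align*}
\lc_y\bigl((y^2,\,F+yq,\,F'+yq')+\mathfrak bT[y]\bigr)&=(q,q',F,F')+\mathfrak b,\\
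\lc_y(y^2,\,F'+yF)&=(F,F'),\\
\lc_{y^2}(y^3,\,F'+yF+y^2q)&=(q,F,F').
\end{align*}
The first formula gives $G_{d+1}(2^{[s]},3,3)\ge G_d(2^{[s+1]},3,3)$ for $s\ge1$. So the bound holds for $(2,3,3)$, and hence for
$(2,3,4)$. The other two give $G_{d+3}(2,4)\ge G_{d+2}(3,4)\ge G_d(2,3,4)$. So it holds for $(2,4)$.

Every sequence in the statement
arises from $(2^{[355]},3)$, $(2,3,3)$ or $(2,4)$ by raising degrees and appending entries.
\end{proof}

\begin{remark}
For these degree sequences, $\log\log G_d$ has exact order $d$. So no bound for Gr\"obner bases that is valid for all
monomial orders can improve on the doubly exponential form of \eqref{Gup}. We leave open the best rate in the upper exponent, which lies between
$\sqrt\varphi$ and $2$. We also leave open the order of growth for the finitely many excluded sequences, and for $n$ quadrics with
$3\le n\le23$. The constants $24$ and $355$ have not been optimized.
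\end{remark}

\end{document}
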